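\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\per{{\rm per}}

\begin{document}

\title{Recurrence in rotor-routing by playing backwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T\'othm\'er\'esz proved that a rotor-routing configuration is recurrent exactly
if, in some sink component, no chip number is negative and every rotor cycle
holds a chip. We give a short proof from first principles, in which the game is
played backwards until a configuration repeats. It needs neither the period
vector of the digraph nor a count of the chips sent and received. The same method
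gives short proofs of her results on the length of periods and on the
reachability of recurrent configurations.
\end{abstract}

\maketitle

\section{Introduction}

In rotor-routing, each vertex of a digraph forwards chips along its out-edges in
a fixed cyclic order. The model goes back to the Eulerian walkers of Priezzhev et
al.~\cite{PDDK}. A basic question is which configurations the game can return to.
Holroyd et al.~\cite[Theorem 3.8]{HLMPPW} answered it for one chip on a strongly
connected digraph, and T\'othm\'er\'esz \cite[Theorem 2.4]{T18} answered it for
arbitrary chip numbers and arbitrary digraphs. The purpose of this paper is to
give a simpler proof of her theorem.

The difficulty is to construct a game that returns to its starting point. We know
of three earlier ways to do this. The proof in \cite{T18} uses the period vector,
a positive vector in the kernel of the Laplacian, to prescribe how often each
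vertex should be routed. It moves labeled chips one after another, and checks that
the prescription is met by an induction over the chips and a second one along
arborescences. Chan and Levine \cite{CL} prove a more general statement for
abelian mobile agents, by relating recurrence to that of auxiliary halting
networks. The shortest route known to us is to apply T\'othm\'er\'esz's later
reachability criterion \cite[Theorem 3.4 and the corollary after its proof]{T22}
to the routing numbers given by the period vector. (See \cite{ACE} for
generalizations of that criterion.) There one plays a maximal game within the
prescribed bounds, completes it by illegal moves, and counts the chips on the set
of unfinished vertices.

In Section \ref{sec:rec}, we prove the theorem without prescribing routing numbers,
so the period vector, the bounded game and the counting are not needed. We observe
that one routing can always be undone without violating the condition of the
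theorem. Undoing routings forever, we run into a closed game, and an exchange of
moves makes this game pass through the configuration we started from. The proof
relies on no earlier result, but both of its ingredients have a history. For one
chip, the backward step is that of Holroyd et al.~\cite[Lemma 3.4]{HLMPPW}. The
exchange of moves is standard in chip-firing \cite{BLS,BL}, and Chan
\cite[Lemma 2.6]{Chan} records for that game the consequence that legal moves
preserve recurrence. What we add is that the backward step works for any number of
chips, and that the exchange compensates for its failure to be injective.

In Section \ref{sec:lin}, we use the same exchange to reprove the fact behind the
reachability algorithm of \cite{T18}: a recurrent configuration is reachable from
every configuration linearly equivalent to it.

\subsection{Basic notations}

Our digraphs are finite, and may have loops and multiple edges. We write $V(G)$
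for the vertex set of $G$, $d^+(v)$ for the out-degree of $v$, and $d(u,v)$ for the
number of edges from $u$ to $v$. A \emph{sink} is a vertex of out-degree zero. A
\emph{sink component} is a strongly connected component that no edge leaves. We
call it \emph{nontrivial} if it contains an edge, that is, if it is not just a sink.

\subsection{Rotor-routing}

We follow the terminology of \cite{T18}. At each vertex, a cyclic order of the
out-edges is fixed. A \emph{configuration} is a pair $c=(x,\varrho)$, where the
\emph{divisor} $x\in\mathbb{Z}^{V(G)}$ gives the possibly negative number of chips
on each vertex, and $\varrho$ selects an out-edge $\varrho(v)$, the \emph{rotor}, at
each non-sink vertex $v$. A \emph{rotor cycle} is a directed cycle formed by rotors.
Distinct rotor cycles are vertex-disjoint, and if $G$ has no sink, then there is at
least one.

A \emph{routing} at a non-sink vertex $v$ advances the rotor at $v$ to the next
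out-edge, removes a chip from $v$, and then adds a chip to the head of the new
rotor. We denote the result by $c\cdot v$. The routing is \emph{legal} if $x(v)>0$.
For a word $\alpha$ whose letters are non-sink vertices, $c\cdot\alpha$ is the result
of routing the letters from left to right. If all these routings are legal, then
$\alpha$ is a \emph{legal game} from $c$ to $c\cdot\alpha$.

Let $|\alpha|_v$ be the number of occurrences of $v$ in $\alpha$. Routings commute:
$c\cdot\alpha$ depends only on $c$ and the numbers $|\alpha|_v$, because the $j$-th
routing at $v$ always uses the $j$-th edge after $\varrho(v)$. We write
$\beta\leq\alpha$ if $|\beta|_v\leq|\alpha|_v$ for every $v$. In this case
$\alpha\setminus\beta$ is the word obtained from $\alpha$ by deleting the first
$|\beta|_v$ occurrences of each $v$.

\section{A characterization of recurrent elements}
\label{sec:rec}

\begin{definition}
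A \emph{return game} of $c$ is a nonempty legal game from $c$ to $c$. A
configuration is \emph{recurrent} if it has a return game.
\end{definition}

\begin{definition}
A configuration $(x,\varrho)$ is \emph{good on} $V_0\subseteq V(G)$ if $x\geq 0$ on
$V_0$, and every rotor cycle inside $V_0$ has a vertex $v$ with $x(v)>0$. For
$V_0=V(G)$, we simply call it \emph{good}.
\end{definition}

The good configurations with one chip on a digraph without sinks are the unicycles
of \cite{HLMPPW}, so the following theorem contains the characterization of
Holroyd et al.

\begin{thm}[{\cite[Theorem 2.4]{T18}}] \label{thm:main}
A configuration on a digraph $G$ is recurrent if and only if it is good on some
nontrivial sink component of $G$.
\end{thm}

\begin{remark}
The word ``nontrivial'' is left implicit in \cite{T18}. It is needed, since on a
single edge leading to a sink, the zero divisor admits no legal routing at all. If
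one prefers to allow routing at a sink as a move with no effect, as in \cite{T22},
one can apply the theorem after attaching a loop to each sink.
\end{remark}

We need two lemmas. The first is the backward step.

\begin{lemma} \label{lem:back}
If $G$ has no sink, then every good configuration arises from a good configuration
by one legal routing.
\end{lemma}

\begin{proof}
Let $c$ be good. Take a rotor cycle $C$, a vertex $v$ on it that holds a chip, and
the predecessor $u$ of $v$ on $C$. Move a chip from $v$ to $u$, turn the rotor at $u$
back by one step, and call the result $c'$. Its divisor is nonnegative, routing $u$
is legal in $c'$, and $c'\cdot u=c$. A rotor cycle of $c'$ through $u$ has a chip at
$u$. A rotor cycle of $c'$ avoiding $u$ is a rotor cycle of $c$ other than $C$, so it
is disjoint from $C$ and has kept its chips.
\end{proof}

The second is the usual exchange argument, a special case of the removal lemma of
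\cite{CL}; compare also the proof of \cite[Lemma 2.2]{HLMPPW}.

\begin{lemma} \label{lem:exchange}
If $\alpha$ is a legal game from $c$ to $c'$ and $\beta\leq\alpha$, then
$\alpha\setminus\beta$ is a legal game from $c\cdot\beta$ to $c'$.
\end{lemma}

\begin{proof}
By induction, we may assume that $\beta$ is a single letter $v$. Write
$\alpha=\alpha_1v\alpha_2$, where $v$ does not occur in $\alpha_1$. At each vertex other
than $v$, the configuration $c\cdot v$ has the same rotor as $c$ and at least as many
chips. Hence $\alpha_1$ is legal from $c\cdot v$ as well. It leads to
$c\cdot v\alpha_1=c\cdot\alpha_1v$, from where $\alpha_2$ is a legal game to $c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the ``only if'' direction, we use the last-exit argument of \cite{HLMPPW,T18}.
Let $R$ be the set of vertices routed in a return game of $(x,\varrho)$. Each rotor in
$R$ makes a full turn, so every edge with tail in $R$ carries a chip. A vertex outside
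$R$ loses no chips, so it cannot receive any. Therefore
\begin{equation} \label{eq:closed}
\text{no edge leaves the set of vertices routed in a return game.}
\end{equation}
Thus $R$ contains a sink component $V_0$, which is nontrivial as sinks are not routed.
When $v\in V_0$ gives away a chip for the last time, legality leaves it with at least
zero chips, so $x(v)\geq 0$. On a rotor cycle of $\varrho$ in $V_0$, take the vertex $v$
whose last routing comes first, and its predecessor $u$. The last routing of $u$ sends
a further chip along $\varrho(u)$ to $v$, where it stays. Hence $x(v)>0$.

For the ``if'' direction, note that routings in a sink component change nothing
outside it. So we may assume that $G$ is strongly connected and has no sink, and that
the given configuration $c$ is good. Starting from $c$, apply Lemma \ref{lem:back} again
and again. The divisors obtained are nonnegative and have the same sum, so some
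configuration $b$ appears twice. Read forwards, the steps give a return game $\alpha$ of
$b$ and a legal game $\beta$ from $b$ to $c$. By \eqref{eq:closed}, $\alpha$ routes every
vertex, so by repeating it we may assume that $\beta\leq\alpha$. By Lemma
\ref{lem:exchange}, $\alpha\setminus\beta$ is a legal game from $c$ to $b$. Followed by
$\beta$, it is a legal game from $c$ to $c$ of the same length as $\alpha$, hence a
return game.
\end{proof}

\begin{remark}
Holroyd et al.\ conclude that unicycles are recurrent because routing permutes them.
With more chips, there may be no way to choose one legal routing for each good
configuration so as to get a permutation. On the directed cycle of length two, the
divisors $(2,0)$ and $(0,2)$ both have $(1,1)$ as their only successor and as their
only predecessor. This is why Lemma \ref{lem:exchange} enters the proof.
\end{remark}

The period vector is needed only if one asks how long return games are. We recall
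from \cite[Propositions 3.1 and 4.1]{BL} that for a strongly connected digraph $G$, the
integer solutions $z$ of
\begin{equation} \label{eq:balance}
d^+(v)z(v)=\sum_{u\in V(G)}d(u,v)z(u)\qquad (v\in V(G))
\end{equation}
are the integer multiples of one strictly positive vector $\per_G$. (Loops contribute
equally to the two sides.) The original proof of Theorem \ref{thm:main} also yields the
shortest return games. We recover them by one more exchange.

\begin{prop}[{\cite[Proposition 2.6]{T18}}]
Let $c$ be a recurrent configuration on a strongly connected digraph $G$. For every
return game $\alpha$ of $c$ there is an integer $k\geq 1$ with
$|\alpha|_v=k\,d^+(v)\per_G(v)$ for all $v$, and some return game has $k=1$.
\end{prop}

\begin{proof}
A word $\alpha$ restores the rotors if and only if $|\alpha|_v=d^+(v)z(v)$ for an integer
vector $z$. It then restores the divisor if and only if $z$ satisfies
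\eqref{eq:balance}. This gives the first claim. Given a return game $\alpha$ with
multiplier $k$, take any word $\beta$ with $|\beta|_v=(k-1)d^+(v)\per_G(v)$ for all $v$.
Then $c\cdot\beta=c$, so by Lemma \ref{lem:exchange}, $\alpha\setminus\beta$ is a return
game with multiplier one.
\end{proof}

\section{Linear equivalence}
\label{sec:lin}

Lemma \ref{lem:exchange} does not require $\beta$ to be legal. For this reason it also
applies to the following relaxation of reachability.

\begin{definition}[\cite{T18}]
For configurations on a strongly connected digraph, we write $c_1\sim c_2$, and call
them \emph{linearly equivalent}, if $c_2=c_1\cdot\beta$ for some word $\beta$, legal or not.
\end{definition}

\begin{prop}[{\cite[Proposition 3.7]{T18}}] \label{prop:reach}
Let $G$ be strongly connected and let $c_2$ be recurrent. There is a legal game from
$c_1$ to $c_2$ if and only if $c_1\sim c_2$.
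\end{prop}

\begin{proof}
Only the ``if'' direction needs an argument. Let $c_2=c_1\cdot\beta$. By
\eqref{eq:closed}, repeating a return game of $c_2$ gives a return game $\alpha$ with
$\beta\leq\alpha$. For $\gamma=\alpha\setminus\beta$ we have
\[
c_2\cdot\gamma\beta=c_2\cdot\alpha=c_2=c_1\cdot\beta .
\]
Routing at a given vertex is an injective map on configurations, hence
$c_2\cdot\gamma=c_1$. By Lemma \ref{lem:exchange}, $\alpha\setminus\gamma$ is a legal game
from $c_1$ to $c_2$.
\end{proof}

The polynomial time algorithm of \cite{T18} for deciding whether a recurrent
configuration can be reached consists of Proposition \ref{prop:reach} and the test for
linear equivalence in \cite[Proposition 3.6]{T18}, which we leave unchanged.

\end{document}
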